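# A short proof of the Hassett–Tschinkel theorem on binary forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassett and Tschinkel proved that the $\mathrm{SL}_2$-orbit closure of a generic binary form of degree $n\ge3$, with the discriminant as boundary, has $a(L,D_f)=2/n$. Their proof constructs a model of the orbit closure from moduli spaces of stable maps and computes an effective cone on it. We give a direct proof on an arbitrary resolution. The lower bound is a degree count on the space of $2\times2$ matrices. The upper bound comes from multiplying $n$ logarithmic forms. The same argument applies to every invariant subvariety not contained in the discriminant. We also give an elementary proof of their description of the symmetric effective cone of the Fulton–MacPherson space $\mathbb P^1[n]$.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero and fix $n\ge 3$. Let $\mathbb P^n$ be the space of binary forms $x_0z^n+\dots+x_nw^n$ up to scalars, and let $D\subset\mathbb P^n$ be the discriminant hypersurface.

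Let $X\subset\mathbb P^n$ be an irreducible closed subvariety not contained in $D$. Choose a birational morphism $\rho:Y\to X$ such that $Y$ is smooth and projective and $\Delta=\rho^{-1}(D)_{\rm red}$ has simple normal crossings. Write $L$ for $\mathcal O(1)$ and its pullbacks. As in [HT, §1.1], put

$$a(L,D\cap X)=\inf\{a\in\mathbb R:\ K_Y+\Delta+aL\text{ is pseudo-effective}\}.$$

Pseudo-effective means lying in the closed cone generated by the numerical classes of effective divisors.

**Theorem 1.** *Let $f$ be any binary form of degree $n\ge3$ with distinct roots. Let $X_f$ be the closure of its $\mathrm{SL}_2$-orbit in $\mathbb P^n$, and let $D_f=D\cap X_f$. Then*

$$a(L,D_f)=2/n.$$

For generic $f$ this is the main theorem of Hassett and Tschinkel [HT, Theorem 2.1]. Their Conjecture 1.6 predicts that $a(L,D_f)$ is the growth exponent for integral points. For generic integral $f$, Duke, Rudnick and Sarnak [DRS] proved that the number of forms $\mathrm{SL}_2(\mathbb Z)$-equivalent to $f$ with coefficients bounded by $N$ is asymptotic to $cN^{2/n}$. Theorem 1 shows that the conjecture is consistent with this count.

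### Previous work

The proof in [HT] has four stages.

1. It partially resolves $X_f$ by a finite quotient of a fibre of $\overline{\mathcal M}_{0,n}(\mathbb P^1,1)\to\overline{\mathcal M}_{0,n}$.
2. It uses log canonical pairs to transfer the computation to that fibre.
3. It identifies the fibre with an iterated blow-up of $(\mathbb P^1)^3$.
4. It computes the Picard group, the canonical class, the class $L$ and the symmetric effective cone of this blow-up.

Tanimoto and Tanis [TT] revisit this model, for all forms with distinct roots, in their work on $S$-integral points. I know of no published proof of the theorem that avoids it. Earlier, Aluffi and Faber [AF] computed the degree and multiplicities of $X_f$ by blowing up the $\mathbb P^3$ of matrices.

### What is new

Our proof, which is complete in §§2–3, uses none of the four stages and no result of [HT]. It needs no explicit resolution and no prior knowledge that $a$ is independent of the resolution.

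The new ingredient is identity (3) below, which produces an effective divisor directly on any $Y$. The lower bound uses the matrix space of [AF], without blowing it up. Lines in that space play the part of the torus orbits in [HT, Lemma 3.2].

Two supplements, which Theorem 1 does not need, treat the other theorems of [HT].

- Section 4 extends the value $2/n$ to all invariant subvarieties not contained in $D$. The case $X=\mathbb P^n$ is [HT, Theorem 4.2]. The intermediate cases appear to be new.
- Section 5 proves the effective cone theorem [HT, Theorem 4.1] by counting degrees of monomials.

## 2. Logarithmic poles

We need two standard facts (see [I, Chapter 11]), and include their proofs. Write $d\log h=dh/h$.

**Lemma 2.** *Let $Z$ be a normal variety of dimension $r=\dim Y$.*

*(a) For nonzero rational functions $h_1,\dots,h_r$ on $Z$, the form $d\log h_1\wedge\dots\wedge d\log h_r$ has at most a simple pole along each prime divisor.*

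*(b) Let $\phi:Z\to Y$ be a dominant morphism, and put $\Delta_Z=\phi^{-1}(\Delta)_{\rm red}$. Then*

$$K_Z+\Delta_Z\sim\phi^*(K_Y+\Delta)+R\quad\text{with }R\ge0.$$

*If $\phi$ is finite, and is étale over $Y\setminus\Delta$, then $R=0$.*

*Proof.* (a) Let $t$ be a uniformizer along the divisor. Each $h_i$ is a power of $t$ times a unit, so $d\log h_i$ is an integer multiple of $dt/t$ plus a regular form. The factor $dt/t$ occurs at most once in each nonzero term of the wedge product.

(b) Locally, $K_Y+\Delta$ is generated by

$$\theta=d\log t_1\wedge\dots\wedge d\log t_j\wedge dt_{j+1}\wedge\dots\wedge dt_r,$$

where $\Delta=\{t_1\cdots t_j=0\}$. Locally we have $R=\operatorname{div}(\phi^*\theta)+\Delta_Z$. The form $\phi^*\theta$ is regular off $\Delta_Z$, and it is a regular multiple of a form as in (a). Hence $R\ge0$.

In the finite case, use Hurwitz's formula. A component of $\Delta_Z$ with ramification index $e$ has coefficient $(e-1)+1-e=0$ in $R$, and there is no ramification elsewhere. ∎

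## 3. Proof of Theorem 1

Put $G=\mathrm{SL}_2$ and factor $f=\ell_1\cdots\ell_n$ into pairwise independent linear forms.

A Möbius transformation is determined by the images of three points. So every point of $\mathbb P^n\setminus D$ has a finite stabilizer and a three-dimensional orbit. The other orbits in $X_f$ have smaller dimension than that of $[f]$, so they lie in $D$. Thus $U=X_f\setminus D$ is a single orbit, and the map $G\to U$, $g\mapsto[f\circ g]$, is finite étale.

### The lower bound

Let $\mathbb P^3$ be the space of nonzero $2\times2$ matrices up to scalars. The map $g\mapsto[f\circ g]$ lifts to a dominant rational map $\phi:\mathbb P^3\dashrightarrow Y$. Remove from $\mathbb P^3$ the indeterminacy locus of $\phi$ and the $n$ lines $\{\ell_i\circ g=0\}$. The remaining open set $W$ has complement of codimension at least two. Hence $\operatorname{Pic}W=\mathbb Z$, and $W$ contains a line.

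For a divisor class $A$ on $Y$, let $\delta(A)\in\mathbb Z$ be the degree of $\phi^*A$. It is nonnegative on effective classes. It can be computed on a line in $W$, so it depends only on the numerical class of $A$. Therefore its linear extension is nonnegative on pseudo-effective classes.

The coefficients of $f\circ g$ are forms of degree $n$ in $g$ with no common zero on $W$. So $\delta(L)=n$.

The form $f\circ g$ has distinct roots exactly when $g$ is invertible. So $\phi^{-1}(\Delta)_{\rm red}$ is the quadric $\{\det g=0\}\cap W$, and Lemma 2(b) gives

$$\delta(K_Y+\Delta)\le-4+2=-2.$$

If $K_Y+\Delta+aL$ is pseudo-effective, it follows that $0\le-2+an$. Thus $a(L,D_f)\ge2/n$.

### An identity on $\mathrm{SL}_2$

Let $u=(u_1,u_2)$ and $v=(v_1,v_2)$ be the columns of $g\in G$. The first and last coefficients of $f\circ g$ are $f(u)$ and $f(v)$. Consider the regular 3-form

$$\omega=du_1\wedge du_2\wedge(v_2\,dv_1-v_1\,dv_2).$$

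Differentiating $u_1v_2-u_2v_1=1$ gives $u_1\,dv_2\equiv u_2\,dv_1$ modulo $du_1,du_2$. Hence

$$du_1\wedge du_2\wedge dv_j=u_j\,\omega\qquad(j=1,2).\tag{1}$$

In particular $\omega\neq0$, since $u_1,u_2,v_1$ are algebraically independent.

Put $p_i=\ell_i(u)$ and $q_i=\ell_i(v)$, with indices modulo $n$. We have $dp_i\wedge dp_{i+1}=c_i\,du_1\wedge du_2$, where $c_i=\det(\ell_i,\ell_{i+1})\ne0$. By (1) and linearity, $dp_i\wedge dp_{i+1}\wedge dq_i=c_i\,p_i\,\omega$. Therefore

$$\eta_i:=d\log p_i\wedge d\log p_{i+1}\wedge d\log q_i=\frac{c_i\,\omega}{p_{i+1}\,q_i}.\tag{2}$$

Multiply over all $i$. Since $\prod p_i=f(u)$ and $\prod q_i=f(v)$, we get

$$\boxed{\,f(u)\,f(v)\;\eta_1\otimes\dots\otimes\eta_n=c_1\cdots c_n\;\omega^{\otimes n}.\,}\tag{3}$$

The left side controls the poles along the boundary. The right side shows that there are no others.

### The upper bound

Let $\nu:Z\to Y$ be the normalization of $Y$ in the function field $k(G)$. Its open part $Z^\circ=Z\setminus\Delta_Z$ is the finite étale cover $(Y\setminus\Delta)\times_UG$ of $Y\setminus\Delta$. In particular $Z^\circ$ maps to $G$, so $\omega$ is regular on $Z^\circ$.

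Let $H\sim2\nu^*L$ be the pullback to $Z$ of the divisor $\{x_0x_n=0\}$. It is effective, and on $Z^\circ$ it is the divisor of the function $f(u)f(v)$. Define a divisor on $Z$ by

$$E=H+\sum_{i=1}^n\bigl(\operatorname{div}\eta_i+\Delta_Z\bigr).$$

By Lemma 2(a), every component of $\Delta_Z$ has nonnegative coefficient in $E$. On $Z^\circ$, identity (3) gives $E=n\operatorname{div}\omega\ge0$. So $E$ is effective.

By Lemma 2(b),

$$E\sim\nu^*\bigl(2L+n(K_Y+\Delta)\bigr).$$

The effective divisor $\nu_*E$ is therefore linearly equivalent to $\deg(\nu)\bigl(2L+n(K_Y+\Delta)\bigr)$. Thus $a(L,D_f)\le2/n$, and Theorem 1 is proved. ∎

## 4. Supplement: all invariant subvarieties

**Theorem 3.** *Let $X\subset\mathbb P^n$ be an irreducible closed $\mathrm{SL}_2$-stable subvariety not contained in $D$. Then $a(L,D\cap X)=2/n$.*

*Proof.* We repeat §3 with parameters. Let $M\subset\mathbb A^{n-3}$ be the set of $\alpha=(\alpha_4,\dots,\alpha_n)$ whose coordinates are distinct and different from $0$ and $1$. Put

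$$f_\alpha=\ell_1\cdots\ell_n=z\,w\,(z-w)\prod_{j=4}^n(z-\alpha_jw).$$

Taking the roots of $f_\alpha\circ g$ in order identifies $\mathrm{PGL}_2\times M$ with the space of ordered $n$-tuples of distinct points of $\mathbb P^1$. Hence the map

$$G\times M\to\mathbb P^n\setminus D,\qquad(g,\alpha)\mapsto[f_\alpha\circ g],$$

is a finite étale cover. Let $Z^\circ$ be a connected component of its pullback to $Y\setminus\Delta$. It maps birationally onto an irreducible component of the preimage of $X\setminus D$. Since $X$ is $G$-stable, that component is $G\times T$ for an irreducible closed subvariety $T\subset M$.

*Lower bound.* Replace $\mathbb P^3$ by $\mathbb P^3\times T_{\rm sm}$, where $T_{\rm sm}$ is the smooth locus. Let $W$ be the open set on which $f_\alpha\circ g\ne0$ and the rational map to $Y$ is defined. Its complement has codimension at least two, so $W$ contains a general line in a general fibre $\mathbb P^3\times\{\alpha\}$.

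Let $\delta$ be the degree on such a line. These lines cover a dense set, so $\delta$ is nonnegative on effective classes. As before, $\delta(L)=n$ and $\delta(K_Y+\Delta)\le-2$.

*Upper bound.* Choose coordinates $\alpha_{j_1},\dots,\alpha_{j_b}$ forming a transcendence basis of $k(T)$, and put

$$\tau=d\log\alpha_{j_1}\wedge\dots\wedge d\log\alpha_{j_b}.$$

The form $\omega\wedge\tau$ is regular on $G\times M$, and it pulls back to a nonzero regular form of top degree on $Z^\circ$.

On $Z^\circ$, wedging with $\tau$ kills every $d\alpha_j$. So (2) and (3) hold with $\eta_i\wedge\tau$ and $\omega\wedge\tau$ in place of $\eta_i$ and $\omega$. The $c_i$ are now nowhere vanishing regular functions on $M$. Each $\eta_i\wedge\tau$ is again a form as in Lemma 2(a). Take $Z$ to be the normalization of $Y$ in $k(Z^\circ)$. The divisor $E$ of §3, formed with the $\eta_i\wedge\tau$, is effective for the same two reasons, and pushing it forward gives the bound. ∎

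With $T=M$ and $Z^\circ=G\times M$, both arguments also apply when $(Y,\Delta)$ is the Fulton–MacPherson space $\mathbb P^1[n]$ with its boundary, since then $Y\setminus\Delta=\mathrm{PGL}_2\times M$. This gives the remaining assertion of [HT, Theorem 4.2].

## 5. Supplement: the symmetric effective cone

We use the following properties of the construction of $\mathbb P^1[n]\cong\overline{\mathcal M}_{0,n}(\mathbb P^1,1)$ in [FM].

- It is smooth and projective. It has an $\mathfrak S_n$-equivariant birational morphism to $(\mathbb P^1)^n$ that is an isomorphism over the tuples of distinct points.
- Its boundary has simple normal crossings, with one component $B_S$ for each $S\subset\{1,\dots,n\}$ with $|S|\ge2$.
- The coefficient of $B_S$ in the pullback of a divisor is the multiplicity of that divisor along the diagonal $\Sigma_S=\{z_i=z_j\text{ for all }i,j\in S\}$.

Put $B[s]=\sum_{|S|=s}B_S$. Here $L$ is the pullback of $\mathcal O(1,\dots,1)$.

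**Theorem 4** ([HT, Theorem 4.1]). *The classes $B[2],\dots,B[n]$ generate the $\mathfrak S_n$-invariant pseudo-effective cone of $\mathbb P^1[n]$. Equivalently, their images generate the pseudo-effective cone of $\mathbb P^1[n]/\mathfrak S_n$.*

The proof in [HT] intersects divisors with two families of boundary curves, in the manner of Keel and McKernan [KM]; see also Rulla [R]. The inequalities between consecutive $m_s$ in (4) below are the ones that [HT] obtains from its first family. We derive them from the following lemma, which also makes the second family unnecessary.

**Lemma 5.** *Suppose that a nonzero polynomial in $y_1,\dots,y_s$ over a field has degree at most $e$ in each variable and vanishes to order at least $m$ along $y_1=\dots=y_s$. Then $2m\le se$.*

*Proof.* View the polynomial as a section of $\mathcal O(e,\dots,e)$ on $(\mathbb P^1)^s$. By semicontinuity, it vanishes to order at least $m$ at both $(0,\dots,0)$ and $(\infty,\dots,\infty)$. So if one of its monomials has total degree $b$, then $b\ge m$ and $se-b\ge m$. Add these two inequalities. ∎

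*Proof of Theorem 4.* Effective divisors can be averaged over $\mathfrak S_n$, and a finitely generated cone is closed. So it suffices to treat an invariant effective divisor $A$ with no boundary components.

The image of $A$ in $(\mathbb P^1)^n$ has some multidegree $(d,\dots,d)$ and an affine equation $P(z_1,\dots,z_n)$. Let $m_s$ be its multiplicity along $\Sigma_S$, which depends only on $s=|S|$. Then

$$A\sim dL-\sum_s m_sB[s].$$

Pulling back the divisor of $\prod_{i<j}(z_i-z_j)$ gives $(n-1)L\sim\sum_s\binom s2B[s]$. Therefore

$$A\sim_{\mathbb Q}\sum_{s=2}^n\left(\frac d{n-1}\binom s2-m_s\right)B[s].$$

It remains to prove

$$\frac{m_2}{\binom22}\le\frac{m_3}{\binom32}\le\dots\le\frac{m_n}{\binom n2}\le\frac d{n-1}.\tag{4}$$

The last inequality says $2m_n\le nd$, which is Lemma 5 applied to $P$.

For the others, fix $3\le s\le n$ and put $S=\{1,\dots,s\}$. Regard

$$P(t+y_1,\dots,t+y_s,z_{s+1},\dots,z_n)$$

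as a polynomial in $y_1,\dots,y_s$ over $k(t,z_{s+1},\dots,z_n)$. This is the expansion of $P$ at the generic point of $\Sigma_S$, so its lowest homogeneous part $P_0$ has degree $m_s$.

For $J\subset S$ with $|J|\ge2$, the expansion lies in the ideal $(y_i-y_j:i,j\in J)^{m_{|J|}}$. This ideal is homogeneous, so it also contains $P_0$. We use two choices of $J$.

- Taking $J=S$ shows that $P_0$ vanishes to order at least $m_s$ along $y_1=\dots=y_s$.
- Taking $J=S\setminus\{i\}$ shows that every monomial of $P_0$ has degree at least $m_{s-1}$ in the variables other than $y_i$. So $P_0$ has degree at most $m_s-m_{s-1}$ in each $y_i$.

Lemma 5 now gives $2m_s\le s(m_s-m_{s-1})$, that is, $s\,m_{s-1}\le(s-2)\,m_s$. Since $\binom s2\big/\binom{s-1}2=s/(s-2)$, this proves (4). ∎

## References

[AF] P. Aluffi and C. Faber, *Linear orbits of $d$-tuples of points in $\mathbb P^1$*, J. Reine Angew. Math. 445 (1993), 205–220; arXiv:alg-geom/9205005.

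[DRS] W. Duke, Z. Rudnick and P. Sarnak, *Density of integer points on affine homogeneous varieties*, Duke Math. J. 71 (1993), 143–179.

[FM] W. Fulton and R. MacPherson, *A compactification of configuration spaces*, Ann. of Math. 139 (1994), 183–225.

[HT] B. Hassett and Yu. Tschinkel, *Integral points and effective cones of moduli spaces of stable maps*, Duke Math. J. 120 (2003), 577–599; arXiv:math/0301272. Numbering and descriptions of proofs refer to the arXiv version.

[I] S. Iitaka, *Algebraic Geometry*, Graduate Texts in Mathematics 76, Springer, 1982.

[KM] S. Keel and J. McKernan, *Contractible extremal rays on $\overline M_{0,n}$*, arXiv:alg-geom/9607009.

[R] W. F. Rulla, *Effective cones of quotients of moduli spaces of stable $n$-pointed curves of genus zero*, arXiv:math/0311358.

[TT] S. Tanimoto and J. Tanis, *The distribution of $S$-integral points on $\mathrm{SL}_2$-orbit closures of binary forms*, arXiv:1403.7219.
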